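\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nei}{N}

\begin{document}

\title{Constructing Low-Redundancy Codes via Least Non-Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Gabrys, and Farnoud showed that every channel whose confusion graph is
explicit and has maximum degree $\Delta\le\poly(n)$ admits a systematic code with
redundancy $2\log\Delta+O(\log\log n)$ and polynomial-time encoding and decoding.
We give a half-page proof of this theorem from first principles. The syndrome is
obtained by applying one rule twice: multiply the differences between a vertex's
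color and the colors of its neighbors, find the least positive integer that does
not divide the product, and record this integer together with the color modulo it.
The rule has no parameters, and its analysis rests on a single integral. No
cover-free families, finite fields, or primes are used. The proof also shows that
syndrome compression does not need a good base code.
\end{abstract}

\section{Introduction}

If each input of a channel can be confused with at most $\Delta$ others, greedy
coloring gives a code with redundancy $\log(\Delta+1)$. This is the
Gilbert--Varshamov (GV) bound. The greedy procedure passes through all inputs,
however, so it does not provide an efficient encoder. Li, Gabrys, and
Farnoud~\cite{LGF} proved that polynomial-time encoding and decoding are possible
at about twice this redundancy, whatever the type of error. Their proof simulates
two rounds of Linial's distributed coloring algorithm~\cite{Linial}. Each round
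uses its own cover-free set family, built from polynomials over a finite field.

In this work, we prove the same theorem using only multiplication and division of
integers.

\subsection{Our Approach}

As in~\cite{LGF}, we encode $x$ as $(x,\Phi(x))$, where $\Phi$ is a coloring of
the confusion graph obtained by recoloring twice. As in syndrome
compression~\cite{SGB}, the new color of a vertex consists of a modulus and the
residue of its old color. The modulus must not divide any difference between that
color and a neighbor's color, and the whole problem is to show that a small
modulus of this kind exists.

The usual argument counts the moduli excluded by each neighbor. An integer can
have many divisors, so this count is weak unless one passes to prime moduli or
replaces integers by polynomials. We do not count. If all of $1,\dots,M$ were
excluded, the product $P$ of the differences would be divisible by all of them,
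and a classical integral shows that this forces $M\le\log P+2$. Hence the least
non-divisor of $P$ is a small modulus, even when the old color is the entire input
read as an integer.

\subsection{Our Results}

We prove the main theorem of~\cite{LGF} with explicit constants. The terms are
defined in Section~\ref{sec:not}.

\begin{theorem}[cf.~{\cite[Theorem 3]{LGF}}]\label{thm:main}
Suppose that the confusion graph of a synchronization channel $\cE$ with inputs
$\Sigma_q^n$ is $\poly(n)$-explicit and has maximum degree $\Delta\le\poly(n)$.
Then one can construct a coloring $\Phi:\Sigma_q^n\to\Sigma_2^\rho$ with
\[
\rho\le 2\log\Delta+2\log\log(\Delta n\log q+4)+5=2\log\Delta+O(\log\log n),
\]
for which $\{(x,\Phi(x)):x\in\Sigma_q^n\}$ is an error-correcting code for $\cE$
with deterministic $\poly(n)$-time encoding and decoding.
\end{theorem}

The complete proof is in Sections~\ref{sec:nondiv}--\ref{sec:codes} and relies on
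no outside result. Section~\ref{sec:sc} draws the consequence for syndrome
compression. The Appendix, which the proof does not use, explains why we keep two
rounds: no general one-round rule can give the theorem.

\subsection{Related Work}

\subsubsection*{Recoloring with Polynomials}
The proof in~\cite{LGF} uses the cover-free families of Erd\H{o}s, Frankl, and
F\"uredi~\cite{EFF}. We take from~\cite{LGF} the plan of recoloring twice,
starting from the identity, and the decoder. Our simplification concerns the
recoloring step, which carries the technical content of that proof.

\subsubsection*{Recoloring with Residues}
Recording a modulus and a residue is the syndrome compression technique of Sima,
Gabrys, and Bruck~\cite{SGB}. Their analysis uses a bound on the divisor function
and needs an initial coloring with $o(\log n\log\log n)$ bits. Con and
Li~\cite{CL} use prime moduli to shorten existing deletion hashes. Separating
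integers by a prime that does not divide the product of their differences is an
old device in hashing; see Fredman, Koml\'os, and Szemer\'edi~\cite{FKS}.

The closest work is that of Xie and Chen~\cite{XC}. They follow one round of
polynomial evaluation with one round of reduction modulo primes, an idea they
trace to Kuhn~\cite{Kuhn}. They also remark that their count of bad primes can be
refined by considering the product of the differences. Keeping one color per
vertex in their multicoloring gives a second proof of the theorem of~\cite{LGF}.
Table~\ref{tab:comp} compares the three proofs.

The integral in Lemma~\ref{lem:nondiv} is the one used by Nair~\cite{Nair} to
bound $\operatorname{lcm}(1,\dots,M)$ from below, and the method goes back to
Gelfond and Shnirelman. Our contribution is the observation that this integral,
applied to unrestricted moduli, does the work of both rounds.

\begin{table}[ht]
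\centering
\caption{Ingredients of the three proofs}\label{tab:comp}
\begin{tabular}{l|l|l|l}
 & Li--Gabrys--Farnoud~\cite{LGF} & From Xie--Chen~\cite{XC} & This paper\\
\hline
First round & polynomials over a finite field & polynomials over a finite field
 & least non-divisor\\
Second round & polynomials over another field & residues modulo primes
 & the same rule\\
Chosen in advance & two fields, two degree bounds & a field, a list of primes
 & nothing\\
Outside facts & fields of suitable size, root bound
 & the same, and growth of primes & none
\end{tabular}
\end{table}

\subsubsection*{Edit-Correcting Codes}
For a constant number of edits, efficient codes now attain the leading term of the
GV bound~\cite{BWHV,GSY,XC}. These codes are not systematic: they store message
symbols in the choice of a hash, or encode into a subset of the inputs. Those
bounds therefore do not imply Theorem~\ref{thm:main}, which assigns a short
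syndrome to every input of a general channel.

\subsection{Basic Definitions and Notations}\label{sec:not}

We write $\Sigma_q=\{0,\dots,q-1\}$, $[K]=\{1,\dots,K\}$, and $\log=\log_2$. A
channel $\cE$ assigns to each $x\in\Sigma_q^n$ a set $\cE(x)$ of possible outputs,
and $\cE^{-1}(y)=\{x:y\in\cE(x)\}$. Its \emph{confusion graph} has vertex set
$\Sigma_q^n$ and joins two distinct inputs when they have a common output. The set
of neighbors of $x$ is $\nei(x)$. A \emph{coloring} gives different values to
adjacent vertices. We assume $\Delta\ge1$, since otherwise no syndrome is needed.

The model is that of~\cite{LGF}. Over a \emph{synchronization channel}, the
decoder receives some $y\in\cE(x)$ and an uncorrupted copy of $\Phi(x)$, and must
output $x$. The graph is \emph{$\poly(n)$-explicit} if the neighbors of a given
vertex can be listed in $\poly(n)$ time each. In particular a vertex can be
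written down in that time, so $\log q\le\poly(n)$. The decoder of~\cite{LGF} runs
through $\cE^{-1}(y)$, which presupposes that this set can be listed in polynomial
time. We follow the same convention and use it only for decoding. Some such access
is necessary, because the graph says nothing about how the outputs are named.

\section{Construction of Codes from Least Non-Divisors}

In this section, we bound the least non-divisor of an integer, use the bound to
recolor a graph, and recolor twice to obtain the code. We then return to syndrome
compression.

\subsection{Least Non-Divisors}\label{sec:nondiv}

\begin{lemma}[cf.~\cite{Nair}]\label{lem:nondiv}
For every integer $P\ge1$, the least positive integer that does not divide $P$ is
at most $\log P+3$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\frac12\log P\rfloor+1$, so that $P<4^k$. Since
$0<t(1-t)\le\frac14$ for $0<t<1$, the number
\[
P\int_0^1t^k(1-t)^k\,dt=\sum_{j=0}^k(-1)^j\binom kj\frac{P}{k+j+1}
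\]
lies strictly between $0$ and $1$. So one of the fractions $P/(k+j+1)$ is not an
integer, and $k+j+1\le2k+1\le\log P+3$.
\end{proof}

\subsection{From Least Non-Divisors to Recoloring}

Let $c$ be a coloring of a graph by nonnegative integers. For a vertex $x$, let
$m(x)$ be the least positive integer that does not divide the positive integer
\[
P(x)=\prod_{z\in\nei(x)}|c(x)-c(z)|,
\]
where an empty product is $1$. Define
\begin{equation}\label{eq:rule}
c^*(x)=m(x)^2+\bigl(c(x)\bmod m(x)\bigr).
\end{equation}

\begin{lemma}\label{lem:recolor}
If the graph has maximum degree $\Delta$ and all values of $c$ are less than
$2^b$, where $b$ is real, then $c^*$ is a coloring with all values less than
$(\Delta b+4)^2$.
\end{lemma}

\begin{proof}
Since $P(x)\le2^{\Delta b}$, Lemma~\ref{lem:nondiv} gives $m(x)\le\Delta b+3$.
Hence
\[
m(x)^2\le c^*(x)<(m(x)+1)^2\le(\Delta b+4)^2 .
\]
This also shows that $c^*(x)$ determines $m(x)$, and therefore
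$c(x)\bmod m(x)$. If $c^*(x)=c^*(z)$ for some $z\in\nei(x)$, then $m(x)$ divides
$c(x)-c(z)$, and so it divides $P(x)$, a contradiction.
\end{proof}

\subsection{Codes for General Channels}\label{sec:codes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c(x)<2^{n\log q}$ be the integer whose base-$q$ digits are $x$. This is a
coloring because it is injective. Set
\[
\Phi=(c^*)^*,\qquad L=\log(\Delta n\log q+4)\ge2 .
\]
By Lemma~\ref{lem:recolor}, $c^*$ is a coloring with values less than $2^{2L}$.
By the same lemma, $\Phi$ is a coloring with values less than
$(2\Delta L+4)^2\le(4\Delta L)^2$. Its values thus fit in
$\rho=\lceil2\log(4\Delta L)\rceil\le2\log\Delta+2\log L+5$ bits, and
$L=O(\log n)$.

To encode $x$, compute $c^*$ at $x$ and at its neighbors, and then compute
$\Phi(x)$. This takes at most $\Delta+2$ evaluations of~\eqref{eq:rule}. Each one
lists a neighborhood, multiplies at most $\Delta$ integers of $\poly(n)$ bits, and
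tries $\poly(n)$ divisors by Lemma~\ref{lem:nondiv}. The total time is $\poly(n)$.

To decode, note that $\cE^{-1}(y)$ consists of $x$ and some of its neighbors. So
$x$ is its only member with color $\Phi(x)$, and we find it with at most
$\Delta+1$ evaluations of $\Phi$.
\end{proof}

The integer $\Phi(x)$ is computed without knowledge of $\Delta$, which serves only
to fix the length to which it is padded. As an example, we recover the edit codes
of~\cite{LGF}.

\begin{corollary}
For constant $k$ and $q\le\poly(n)$, a syndrome of
$4k\log n+4k\log q+2\log\log n+O(1)$ bits corrects $k$ insertions, deletions, and
substitutions in $\Sigma_q^n$, with polynomial-time encoding and decoding.
\end{corollary}

\begin{proof}
Confusable inputs are within $2k$ edits of each other, and each edit can be chosen
in $O(nq)$ ways. So $\Delta=O((nq)^{2k})$, and trying all edit sequences lists
$\nei(x)$ and $\cE^{-1}(y)$ in polynomial time. Apply Theorem~\ref{thm:main}.
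\end{proof}

\subsection{Syndrome Compression without a Base Code}\label{sec:sc}

Given a $b$-bit coloring $c$, syndrome compression looks for a modulus that
divides none of the differences $c(x)-c(z)$ with $z\in\nei(x)$. Counting the
divisors of each difference shows that there is one of size at most
$\Delta\,2^{O(b/\log b)}$~\cite{SGB}. For $b=n$, this bound leaves a syndrome of
order $n/\log n$ bits, which is why a good base code was required.

But $m(x)$ is such a modulus, so the least one is at most $\Delta b+3$. The proof
above therefore applies unchanged to two rounds of syndrome compression that start
from the identity and always choose the least admissible modulus. In the language
of~\cite{LGF}, the sets $\{(a,i\bmod a):a\in[A]\}$, $i\in[N]$, are already
$r$-cover-free for $A=\lfloor r\log N\rfloor+3$. Their ground set has size
$O(r^2\log^2N)$, the same as the bound obtained there from polynomials.

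\section{Conclusion}

We showed that the general construction of codes with twice the GV redundancy
follows from one elementary fact: every positive integer $P$ has a non-divisor of
size at most $\log P+3$. This fact shortens a $b$-bit coloring to about
$2\log(\Delta b)$ bits, and two applications prove the theorem. The argument does
not improve the factor of two, which pays once for the modulus and once for the
residue.

\section*{Appendix}

We show that the second round cannot be avoided by a better choice of rule. A
\emph{one-round rule} on a finite set $V$ assigns a color $A(x,S)\in[K]$ to each
$x\in V$ and $S\subseteq V\setminus\{x\}$ with $|S|\le\Delta$, in such a way that
$x\mapsto A(x,\nei(x))$ is a coloring of every graph on $V$ with maximum degree at
most $\Delta$. Bounds for such rules go back to~\cite{EFHKRS,SV}. The halving
argument below is of a standard kind, and we claim no novelty for it.

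\begin{proposition}
If a one-round rule has $\Delta\ge2$ and $K<2^\Delta$, then $|V|<16^K$.
\end{proposition}

\begin{proof}
For $z\ne x$, say that $z$ \emph{blocks} the color $a$ at $x$ if $A(x,S)\ne a$
whenever $z\in S$. For each $a$, either $z$ blocks $a$ at $x$ or $x$ blocks $a$ at
$z$. Otherwise $A(x,S)=A(z,T)=a$ for some $S\ni z$ and $T\ni x$, and the rule
fails on the graph that joins $x$ to $S$ and $z$ to $T$.

We prove the following by induction on $d\ge0$. If $C\subseteq[K]$ has size
$s<2^d$ and $W\subseteq V$ has size at least $16^s$, then there are $x\in W$ and
at most $d$ vertices that together block all of $C$ at $x$. This is trivial for
$s=0$, which covers $d=0$. Let $s\ge1$. In every pair from $W$, one vertex blocks
at least half of $C$ at the other. So some $z\in W$ does this at no fewer than
$(|W|-1)/2\ge|W|/4$ vertices of $W$. Group these vertices by the set
$C'\subseteq C$ of colors that $z$ leaves unblocked. The largest group $W'$ has
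size at least $16^s/2^{s+2}\ge16^{\lfloor s/2\rfloor}$, and its set $C'$ has size
at most $\lfloor s/2\rfloor<2^{d-1}$. Apply the induction hypothesis to $C'$ and
$W'$, and add $z$ to the blocking vertices.

If $|V|\ge16^K$, take $d=\Delta$, $C=[K]$, and $W=V$. We obtain $x$ and $S$ for
which $A(x,S)$ can take no value, a contradiction.
\end{proof}

For $V=\Sigma_2^n$ with $n\ge3$ and $\Delta=\lceil\log n\rceil$, every one-round
rule thus uses more than $n/4$ colors, that is, more than $\log n-2$ bits.
Theorem~\ref{thm:main} achieves $O(\log\log n)$ bits at this degree.

\begin{thebibliography}{99}

\bibitem{LGF}
Y.~Li, R.~Gabrys, and F.~Farnoud, ``Constructing low-redundancy codes via
distributed graph coloring,'' arXiv:2512.04197, 2025.

\bibitem{Linial}
N.~Linial, ``Locality in distributed graph algorithms,'' \emph{SIAM J. Comput.},
vol.~21, pp.~193--201, 1992.

\bibitem{SGB}
J.~Sima, R.~Gabrys, and J.~Bruck, ``Syndrome compression for optimal redundancy
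codes,'' in \emph{Proc. IEEE ISIT}, 2020.

\bibitem{EFF}
P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi, ``Families of finite sets in which no
set is covered by the union of $r$ others,'' \emph{Israel J. Math.}, vol.~51,
pp.~79--89, 1985.

\bibitem{CL}
R.~Con and R.~Li, ``Oblivious deletion codes,'' arXiv:2506.18878, 2025.

\bibitem{FKS}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi, ``Storing a sparse table with
$O(1)$ worst case access time,'' \emph{J. ACM}, vol.~31, pp.~538--544, 1984.

\bibitem{XC}
H.~Xie and Z.~Chen, ``Explicit edit codes via multicoloring,'' arXiv:2611.16835,
2026.

\bibitem{Kuhn}
F.~Kuhn, ``Local multicoloring algorithms: Computing a nearly-optimal TDMA
schedule in constant time,'' in \emph{Proc. STACS}, 2009 (full version).

\bibitem{Nair}
M.~Nair, ``On Chebyshev-type inequalities for primes,'' \emph{Amer. Math.
Monthly}, vol.~89, pp.~126--129, 1982.

\bibitem{BWHV}
Q.~D. Bui, S.~Wang, M.~Hagiwara, and V.~K. Vu, ``Seed recycling: Explicit codes
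for mixed synchronization errors matching the leading term of the
Gilbert--Varshamov bound,'' arXiv:2610.15631, 2026.

\bibitem{GSY}
R.~Gabrys, S.~Singhvi, and E.~Yaakobi, ``Making every edit count: Efficient binary
edit correction at the Gilbert--Varshamov bound,'' arXiv:2611.04023, 2026.

\bibitem{EFHKRS}
P.~Erd\H{o}s, Z.~F\"uredi, A.~Hajnal, P.~Komj\'ath, V.~R\"odl, and \'A.~Seress,
``Coloring graphs with locally few colors,'' \emph{Discrete Math.}, vol.~59,
pp.~21--34, 1986.

\bibitem{SV}
M.~Szegedy and S.~Vishwanathan, ``Locality based graph coloring,'' in
\emph{Proc. ACM STOC}, 1993.

\end{thebibliography}
\end{document}
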